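# Rational period functions for $SL_n(\mathbb Z)$

Claude

*Autonomous unpublished manuscript*

# Introduction

## 0. Period polynomials, Knopp's problem and the Shintani function

Two classical subjects are governed by the same three-term relation
$$f(x,y)=f(x,x+y)+f(x+y,y).\tag{1}$$

The first is the theory of periods of modular forms. By the theorem of Eichler and Shimura, the homogeneous polynomials satisfying (1) and $f(x,y)+f(-y,x)=0$ come from modular forms of level 1. Knopp [Kn1, Kn2] raised the problem of finding the *rational* solutions, and discovered some whose poles are real quadratic irrationalities. Ash [As] and Choie and Zagier [CZ] completed the classification. These functions have since been related to cycle integrals [DIT], and they are the model for the rigid meromorphic cocycles of Darmon and Vonk [DV].

The second is Shintani's method. There (1) expresses the subdivision of a cone, and it makes sense in any number of variables. The Laplace transform of the positive orthant,
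$$\mathrm{Sh}_n=\frac1{x_1\cdots x_n},$$
satisfies it in each pair of variables. This function underlies the Eisenstein cocycles attached to totally real fields of degree $n$ [Sc].

One is thus led to Knopp's problem in rank $n$. What are all the rational solutions? In particular, do fields of degree greater than 2 appear in their poles? We answer both questions.

The polynomial solutions are controlled by the top-degree cohomology of $SL_n(\mathbb Z)$, which is known for $n=3$ (Goncharov [Go]; see also [BHHM] and, for larger $n$, [CP]). A different system of polynomial relations in three variables was recently studied by Ilin and Ono [IO]. We know of no earlier classification of solutions with poles for $n\ge3$.

## 1. The Manin relations in $n$ variables

Let $n\ge2$. Put $\Lambda=\mathbb Zx_1\oplus\dots\oplus\mathbb Zx_n$, $V=\Lambda\otimes\mathbb Q$ and $K=\mathbb C(x_1,\dots,x_n)$. The group $GL_n(\mathbb Z)=GL(\Lambda)$ acts on $K$ by field automorphisms. A *symbol* is a function $\varphi$ on the ordered bases $v=(v_1,\dots,v_n)$ of $\Lambda$ which is alternating, is unchanged when some $v_i$ is replaced by $-v_i$, and satisfies
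$$\varphi(v_1,v_2,v_3,\dots)=\varphi(v_1,v_1+v_2,v_3,\dots)+\varphi(v_1+v_2,v_2,v_3,\dots).\tag{2}$$

**Definition.** Let $\Gamma$ be a subgroup of finite index in $SL_n(\mathbb Z)$. A *rational period function* for $\Gamma$ is a symbol with values in $K$ such that $\varphi(\gamma v)=\gamma\varphi(v)$ for all $\gamma\in\Gamma$.

No homogeneity is assumed. For $\Gamma=SL_n(\mathbb Z)$, an element of determinant $-1$ splits the space of these symbols into two eigenspaces. They consist of the symbols
$$\varphi(v)=f(v_1,\dots,v_n),\quad f\in\mathrm{Per}_n^+,\qquad\text{and}\qquad\varphi(v)=\det(v)f(v_1,\dots,v_n),\quad f\in\mathrm{Per}_n^-.$$
Here $\mathrm{Per}_n^\pm$ is the space of $f\in K$ which satisfy (1) in the first two variables and are

- alternating, and even in each variable, for the sign $+$;
- symmetric, and odd in each variable, for the sign $-$.

When $n=2$, the elements of $\mathrm{Per}_2^+\oplus\mathrm{Per}_2^-$ that are homogeneous of degree $-k$ are Knopp's rational period functions of weight $k$.

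## 2. The poles

A *pole* of $f\in K$ is an irreducible factor of its denominator, taken up to a scalar. Call an integral form $Q=aX^2+bXY+cY^2$ *simple* if $ac<0$ and $b^2-4ac$ is not a square.

**Theorem A.** *Let $\varphi$ be a rational period function for a subgroup of finite index in $SL_n(\mathbb Z)$, and let $v$ be a basis of $\Lambda$. Every pole of $\varphi(v)$ divides a polynomial*
$$v_i-t\qquad\text{or}\qquad Q(v_i,v_j)-t,$$
*where $t\in\mathbb C$, $i\ne j$ and $Q$ is simple.*

So in every rank and at every level, the only irrational linear forms among the poles are real quadratic.

## 3. Determination in level 1

For a function $q$ of two variables, put
$$\delta q(x,y,z)=q(x,y)+q(y,z)+q(z,x).$$

**Theorem B.**

1. *For all $n\ge3$, we have $\mathrm{Per}_n^-=\mathbb C\cdot\mathrm{Sh}_n$.*
2. *The map $\delta:\mathrm{Per}_2^+\to\mathrm{Per}_3^+$ is surjective. Its kernel consists of the functions $g(x)-g(y)$ with $g$ even.*
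3. *For all $n\ge4$, we have $\mathrm{Per}_n^+=0$.*

Even period polynomials and real quadratic poles therefore survive in rank 3 and no further. From rank 4 on, the Shintani function is, up to a scalar, the only rational period function for $SL_n(\mathbb Z)$.

## 4. Various generalisations

Theorem B remains true for germs of meromorphic functions at the origin. This characterises the Laplace transform of cones in dimension at least 3. We also show that every pole allowed by Theorem A occurs for a congruence subgroup, in every rank.

## 5. Organisation of the text

Chapter 1 recalls known facts. Theorem A is proved in Chapter 2. Chapter 3 treats $n=3$: we reduce to Laurent polynomials, eliminate polynomials by counting signs on a triangular lattice, and eliminate simple poles with Hecke operators. Chapter 4 treats $n\ge4$ and the generalisations.

# Chapter 1. Reminders on modular symbols and periods

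The results of this chapter are known. We include the short proofs in order to fix normalisations.

## 1.1. The Steinberg module

The Steinberg module $\mathrm{St}(V)$ is the group of top-dimensional reduced cycles of the Tits building of $V$. Its elements are combinations of complete flags. A basis $v$ of $V$ defines the cycle
$$[v_1,\dots,v_n]=\sum_{\sigma\in\mathfrak S_n}\mathrm{sgn}(\sigma)\big(\langle v_{\sigma(1)}\rangle\subset\langle v_{\sigma(1)},v_{\sigma(2)}\rangle\subset\cdots\big).$$

**Theorem 1.1** (Bykovskii [By]; see also [CP]). *Let $L$ be a lattice in $V$. Evaluation on the bases of $L$ identifies the homomorphisms from $\mathrm{St}(V)$ to an abelian group with the symbols of $L$ having values in that group.*

## 1.2. Period polynomials

Let $k\ge4$ be even and $w=k-2$. Let $S_k$ be the space of cusp forms of weight $k$ and level 1. For $g\in S_k$, put $L^*(g,s)=\int_0^\infty g(it)t^{s-1}dt$ and
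$$r^\pm(g)=\sum_{(-1)^j=\pm1}(-1)^{\lfloor j/2\rfloor}\binom wjL^*(g,j+1)\,x^{w-j}y^j.$$
Let $W_k^\pm$ be the space of homogeneous polynomials of degree $w$ in $\mathrm{Per}_2^\pm$.

**Theorem 1.2** (Eichler–Shimura; see [KZ, §1.1]). *The maps $r^\pm$ are injective, and*
$$W_k^-=r^-(S_k),\qquad W_k^+=r^+(S_k)\oplus\mathbb C(x^w-y^w).$$

Since $S_k$ has a basis with real Fourier coefficients, the same holds over $\mathbb R$.

Following Zagier [Za], we also allow simple poles. For even $k\ge2$, let $\widehat W_k$ be the space of $P\in\mathrm{Per}_2^-$, homogeneous of degree $k-2$, such that $xyP$ is a polynomial. Put
$$C(x)=\tfrac12\coth\tfrac x2=\sum_{a\ge0}\frac{B_{2a}}{(2a)!}x^{2a-1},$$
and let $E_k$ be the component of degree $k-2$ of $C(x)C(y)$.

**Lemma 1.3.** *We have $\widehat W_2=0$, and $\widehat W_k=W_k^-\oplus\mathbb CE_k$ for $k\ge4$.*

*Proof.* An element of $\widehat W_2$ has the form $\alpha(x/y+y/x)$. Relation (1) at $x=y=1$ gives $2\alpha=5\alpha$.

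The identity $C(x+y)(C(x)+C(y))=C(x)C(y)+\frac14$ shows that $E_k\in\widehat W_k$ for $k\ge4$. By symmetry, an element of $\widehat W_k$ is a polynomial exactly when its coefficient of $x^{k-1}/y$ vanishes. For $E_k$ this coefficient is $B_k/k!\ne0$. ∎

## 1.3. Hecke operators

Let $f\in\mathrm{Per}_n^-$ and let $L$ be a lattice in $V$. By Theorem 1.1 there is a unique homomorphism $\varphi_L^f:\mathrm{St}(V)\to K$ such that
$$\varphi_L^f[v_1,\dots,v_n]=\mathrm{sgn}(\det v)\,f(v_1,\dots,v_n)$$
for every basis $v$ of $L$. For a prime $p$, put
$$T_pf=\sum_{[\Lambda:L]=p}\varphi_L^f[x_1,\dots,x_n].$$
For $\gamma\in GL(\Lambda)$ we have $\varphi_{\gamma L}^f(\gamma s)=\det(\gamma)\,\gamma\varphi_L^f(s)$, and $\gamma$ permutes the sublattices of index $p$. Hence $T_p$ preserves $\mathrm{Per}_n^-$. It also preserves the degree of a homogeneous function.

**Lemma 1.4.** *Let $k\ge4$, and let $U\subset\widehat W_k$ be a subspace stable under all $T_p$. If the coefficient of $x^{k-3}y$ vanishes on $U$, then $U=0$.*

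*Proof.* The period map commutes with Hecke operators [Ma]. So for a normalised eigenform $g$, the polynomial $r^-(g)$ is an eigenvector with eigenvalues $a_p(g)$.

Next consider $E_k$. Subdivide $\mathbb R_{\ge0}x+\mathbb R_{\ge0}y$ into cones spanned by bases of $L$, and use $C(x)=\frac12+\sum_{j\ge1}e^{-jx}$. We find that $\varphi_L^{E_k}[x,y]$ is the component of degree $k-2$ of $\sum e^{-m}$. The sum runs over the nonzero points $m$ of $L$ in the cone, with weight $\frac12$ on the boundary. A point of $\Lambda$ lies in one sublattice of index $p$, or in $p+1$ of them if it belongs to $p\Lambda$. Hence $T_pE_k=(1+p^{k-1})E_k$.

These eigenvectors form a basis of $\widehat W_k$ and have distinct systems of eigenvalues. So $U$ is spanned by some of them. The coefficient of $x^{k-3}y$ is a nonzero multiple of $B_2B_{k-2}$ in $E_k$, and of $L^*(g,2)=\pm L^*(g,k-2)$ in $r^-(g)$. The first number is nonzero. So is the second, since $k\ge12$ and the Euler product converges absolutely at $k-2$. ∎

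## 1.4. Sign changes of periods

The next lemma is a form of the Chebyshev property of modular $L$-functions established by Wang [Wa].

**Lemma 1.5.** *Let $e\in\{1,2\}$, and let*
$$P=(xy)^e\sum_{b=0}^mc_b\,x^{2(m-b)}y^{2b}$$
*be a nonzero real polynomial, lying in $\mathrm{Per}_2^-$ if $e=1$ and in $\mathrm{Per}_2^+$ if $e=2$. Choose signs $\epsilon_b=\pm1$ with $\epsilon_bc_b\ge0$. Then*
$$\#\{b:\epsilon_b=\epsilon_{b+1}\}\le\frac m3-1.$$

*Proof.* Put $k=2m+2e+2$. By Theorem 1.2 there is a nonzero $g\in S_k$ with real Fourier coefficients such that each $c_b$ is a positive multiple of $(-1)^bL^*(g,2b+e+1)$.

Let $Z$ be the number of sign changes of $g(it)$ on $(0,\infty)$. The symmetry $t\mapsto1/t$ and the valence formula give
$$Z\le2\Big(\tfrac12\,\mathrm{ord}_ig+\sum_{t>1}\mathrm{ord}_{it}g\Big)\le2\Big(\frac k{12}-1\Big)\le\frac m3-1.$$

Suppose that $\epsilon_b=\epsilon_{b+1}$ for more than $Z$ indices. Then the sequence $(-1)^b\epsilon_b$ changes sign more than $Z$ times. After replacing $g$ by $-g$ if necessary, we obtain real numbers $s_0<\dots<s_{Z+1}$ with $(-1)^jL^*(g,s_j)\ge0$.

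For $l=0,1$, choose a nonzero function $p_l(t)=\sum_{j=l}^{Z+l}\alpha_{l,j}t^{s_j-1}$ vanishing at the $Z$ sign changes of $g(it)$. By Descartes' rule of signs, these zeros are simple, there are no other positive zeros, and the $\alpha_{l,j}$ are nonzero and alternate in sign. Normalise so that $\alpha_{l,Z+l}>0$.

The product $g(it)p_l(t)$ then has constant sign, namely the sign of $g(it)$ for large $t$. So the two numbers
$$\int_0^\infty g(it)p_l(t)\,dt=\sum_j\alpha_{l,j}L^*(g,s_j),\qquad l=0,1,$$
are nonzero and have the same sign. But every term on the right is zero or has the sign $(-1)^{Z+l}$. This is a contradiction. ∎

# Chapter 2. The poles of a rational period function

Let $\varphi$ be a rational period function for a subgroup $\Gamma$ of finite index. Write $\varphi(v)=f_v(v_1,\dots,v_n)$. The function $f_v$ depends only on the $\Gamma$-orbit of $v$. Hence the poles of all the $f_v$ form a finite set $\mathcal F$.

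## 2.1. Study of a pair of variables

We run the argument used in rank two [Kn2, As, CZ], with the other variables as parameters.

**Proposition 2.1.** *Let $F$ be a pole of $\varphi(v)$ which, as a polynomial in $v_1,\dots,v_n$, involves both $v_1$ and $v_2$. Then there is a simple form $Q$ such that $F$ is a linear factor of $Q(v_1,v_2)$ or belongs to $\mathbb C[Q(v_1,v_2),v_3,\dots,v_n]$.*

*Proof.* We keep $v_3,\dots,v_n$ fixed and omit them from the notation. By (2), a pole of $\varphi(u,u')$ is a pole of $\varphi(u,u+u')$ or of $\varphi(u+u',u')$. Starting from $(v_1,v_2)$, we get an infinite sequence of pairs $(u_m,u_m')$, each obtained from the previous one by one of these two moves, such that $F$ is a pole of every $\varphi(u_m,u_m')$.

Write $F=F_m(u_m,u_m',v_3,\dots,v_n)$. Then $F_m\in\mathcal F$, so $F_m$ and $F_l$ are proportional for some $m<l$. Let $\gamma_+\in SL(\mathbb Zv_1+\mathbb Zv_2)$ send $(u_m,u_m')$ to $(u_l,u_l')$. It preserves the line $\mathbb CF$. Its matrix in the basis $(u_m,u_m')$ has nonnegative entries and is not the identity. So $\gamma_+$ has infinite order, trace at least 2, and an eigenvector in the cone $\mathbb R_{\ge0}v_1+\mathbb R_{\ge0}v_2$.

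Starting from $(v_1,-v_2)$ gives in the same way an element $\gamma_-$, with an eigenvector in $\mathbb R_{\ge0}v_1-\mathbb R_{\ge0}v_2$.

The group $SL_2(\mathbb C)$ has no nontrivial character and no nonconstant invariant in $\mathbb C[v_1,v_2]$. The stabiliser of $\mathbb CF$ is therefore a proper algebraic subgroup, so it is virtually solvable. Its intersection with the virtually free group $SL_2(\mathbb Z)$ is virtually cyclic. Thus $\gamma_+$ and $\gamma_-$ have a common nontrivial power, and they have the same eigenlines.

Suppose that $\gamma_+$ is unipotent. Its unique eigenline meets both cones away from the origin, so it is $\mathbb Rv_1$ or $\mathbb Rv_2$, say the first. Then $F$ is invariant under $v_2\mapsto v_2+hv_1$ for some $h\ne0$. So $F$ does not involve $v_2$, contrary to the hypothesis.

Hence $\gamma_+$ is hyperbolic. Its eigenlines are conjugate and irrational, and there is one in each cone. They are spanned by $\xi=v_1+\alpha v_2$ and $\xi'=v_1+\alpha'v_2$ with $\alpha>0>\alpha'$. An integer multiple $Q$ of $\xi\xi'$ is a simple form.

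Since $F$ is an eigenvector of $\gamma_+$, the difference $i-j$ is the same for all monomials $\xi^i\xi'^j$ occurring in $F$. If this difference is zero, then $F\in\mathbb C[Q,v_3,\dots,v_n]$. Otherwise $\xi$ or $\xi'$ divides the irreducible polynomial $F$. ∎

Since $\varphi$ is alternating, the proposition applies to every pair $v_i,v_j$.

## 2.2. Proof of Theorem A

Suppose that a pole $F$ of $\varphi(v)$ involves three variables, say $v_1,v_2,v_3$. For $1\le i<j\le3$, Proposition 2.1 shows that $F$ depends on $v_i,v_j$ only through a simple form $a_{ij}v_i^2+b_{ij}v_iv_j+c_{ij}v_j^2$. Therefore
$$\frac{\partial F/\partial v_i}{\partial F/\partial v_j}=\rho_{ij}(v_i/v_j),\qquad\rho_{ij}(s)=\frac{2a_{ij}s+b_{ij}}{b_{ij}s+2c_{ij}}.$$
Each $\rho_{ij}$ is nonconstant, and
$$\rho_{12}(s)\rho_{23}(t)=\rho_{13}(st).$$

If $b_{12}\ne0$, then $\rho_{12}$ vanishes at some $s_0\ne0$, and $\rho_{13}(s_0t)$ vanishes identically. So $b_{12}=0$, and likewise $b_{23}=0$. Then $\rho_{13}(s)$ is a multiple of $s$, which forces $b_{13}=0$ and
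$$\frac{a_{12}}{c_{12}}\cdot\frac{a_{23}}{c_{23}}=\frac{a_{13}}{c_{13}}.$$
This is impossible, because all three ratios are negative.

So $F$ involves at most two variables. If it involves one, it is $v_i-t$. If it involves two, Proposition 2.1 shows that it is a factor of $Q(v_i,v_j)$ or an irreducible polynomial in $Q(v_i,v_j)$. In both cases it divides some $Q(v_i,v_j)-t$. ∎

## 2.3. Polar parts in level 1

Write $\mathcal O_F\subset K$ for the ring of functions of which $F$ is not a pole.

**Proposition 2.2.** *Let $F$ be a pole of order $m$ of $f\in\mathrm{Per}_n^\pm$. Suppose that $F$ involves $x_i$ but not $x_l$.*

1. *If $F\ne x_i$, then $f=f_0+f_1$ with $f_0$ independent of $x_l$ and $f_1\in\mathcal O_F$.*
2. *If $F=x_i$ and $m\ge2$, then the coefficient of $x_i^{-m}$ in $f$ is independent of $x_l$.*

*Proof.* Let $v$ be the basis obtained from $(x_1,\dots,x_n)$ by replacing $x_i$ by $x_i+x_l$. In terms of $v$, the polynomial $F$ either involves three variables or equals $v_i-v_l-t$. By Theorem A it is not a pole of $f(v)$. Relation (1) in the variables $x_i,x_l$ then gives
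$$\tau f-f\in\mathcal O_F,\qquad\text{where }\tau:x_l\mapsto x_l+x_i.$$

For 1, the residue field of $\mathcal O_F$ has the form $\kappa(x_l)$, where $\kappa$ is generated by the other variables. The class of $F^mf$ is invariant under translation of $x_l$ by the nonzero element $x_i$ of $\kappa$. So it lies in $\kappa$. Lift it to some $g\in\mathcal O_F$ independent of $x_l$. The function $f-g/F^m$ satisfies the same congruence and has a pole of smaller order. We conclude by induction.

For 2, let $p$ be the coefficient in question. The coefficient of $x_i^{1-m}$ in $\tau f-f$ is $\partial p/\partial x_l$, and it vanishes because $m\ge2$. ∎

# Chapter 3. Explicit description for $n=3$

We write $x,y,z$ for the variables. Note that $\delta$ does map $\mathrm{Per}_2^+$ into $\mathrm{Per}_3^+$. The symmetries are clear. In $\delta q(x,x+y,z)+\delta q(x+y,y,z)$ the terms $q(x+y,z)$ and $q(z,x+y)$ cancel, and the remaining terms add up to $\delta q(x,y,z)$ by (1).

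## 3.1. Reduction to Laurent polynomials

**Proposition 3.1.**

1. *If $f\in\mathrm{Per}_3^-$, then $xyz\,f$ is a polynomial.*
2. *If $f\in\mathrm{Per}_3^+$, there is $q\in\mathrm{Per}_2^+$ such that $f-\delta q$ is a polynomial divisible by $(xyz)^2$.*

*Proof.* First let $f$ be of either sign, and let $x-t$ be a pole of order $m$, with $t\ne0$ or $m\ge2$. By Proposition 2.2, the coefficient of $(x-t)^{-m}$ is independent of $y$ and $z$. It is also alternating in $y,z$ or odd in $y$, according to the sign. So it is zero, which is absurd. The only possible poles in one variable are therefore simple poles along $x$, $y$, $z$. For the sign $+$ these are excluded by parity.

Now let $F$ be a pole involving both $x$ and $y$. By Theorem A it does not involve $z$. For the sign $-$, the class of $f$ modulo $\mathcal O_F$ is odd in $z$, and by Proposition 2.2 it is also even in $z$. So there is no such pole, and 1 is proved.

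For the sign $+$, the denominator of $f$ has the form $A(x,y)B(y,z)D(z,x)$. Choose $z_0\in\mathbb C$ at which it does not vanish identically, and put $q_1(x,y)=f(x,y,z_0)\in\mathrm{Per}_2^+$.

Let $F\in\mathbb C[x,y]$ be irreducible and involve both variables. By Proposition 2.2, write $f=f_0(x,y)+f_1$ with $f_1\in\mathcal O_F$, taking $f_0=0$ if $F$ is not a pole. The denominator of $f_1$ divides $A_1(x,y)B(y,z)D(z,x)$ for some $A_1$ prime to $F$. So $f_1(x,y,z_0)\in\mathcal O_F$, and
$$f-q_1(x,y)=f_1-f_1(x,y,z_0)\in\mathcal O_F.$$
The functions $q_1(y,z)$ and $q_1(z,x)$ also lie in $\mathcal O_F$. Thus $g=f-\delta q_1\in\mathrm{Per}_3^+$ has no pole in the two variables $x,y$. Being alternating, it has no pole in any two variables. By Theorem A and the first paragraph, $g$ is a polynomial.

Finally put $q_2(x,y)=g(x,y,0)$. As $g(y,0,0)=g(0,x,0)=0$, the polynomial $g-\delta q_2$ vanishes at $z=0$. It is alternating and even in each variable, so it is divisible by $(xyz)^2$. Take $q=q_1+q_2$. ∎

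## 3.2. The polynomial solutions

The following statement can also be extracted from the cohomology of $SL_3(\mathbb Z)$ [Go, BHHM]. We give a direct proof. It uses the observation, familiar from Wannier's work on the triangular antiferromagnet [Wn], that signs cannot alternate around a triangle.

**Proposition 3.2.** *Let $h$ be a polynomial in $\mathrm{Per}_3^-$, or a polynomial in $\mathrm{Per}_3^+$ divisible by $(xyz)^2$. Then $h=0$.*

*Proof.* The relations are homogeneous and defined over $\mathbb Q$, so we may assume that $h$ is real and homogeneous. With $e=1$ in the first case and $e=2$ in the second, write
$$h=(xyz)^e\sum_{(a,b,c)\in\Delta}h_{a,b,c}\,x^{2a}y^{2b}z^{2c},\qquad\Delta=\{(a,b,c)\in\mathbb Z_{\ge0}^3:a+b+c=N\}.$$
A *line* is a subset of $\Delta$ obtained by fixing one coordinate. An *edge* is a pair of consecutive points of a line. The coefficients along a line with $m$ edges either all vanish, or are those of a polynomial $P$ as in Lemma 1.5. We call the line *null* in the first case.

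For $r\in\mathbb Z/3\mathbb Z$, colour the points of $\Delta$ by
$$\epsilon_r(a,b,c)=\begin{cases}\mathrm{sgn}(h_{a,b,c})&\text{if }h_{a,b,c}\ne0,\\-1&\text{if }h_{a,b,c}=0\text{ and }a-b\equiv r,\\+1&\text{if }h_{a,b,c}=0\text{ and }a-b\not\equiv r.\end{cases}$$
Let $E$ be the number of edges. Let $M$ be the number of pairs consisting of a residue $r$ and an edge whose two ends have the same colour $\epsilon_r$.

The edges are partitioned into the triangles with vertices $(a+1,b,c)$, $(a,b+1,c)$, $(a,b,c+1)$, where $a+b+c=N-1$. For each $r$, each triangle has an edge whose ends have the same colour. So $M\ge3\cdot E/3=E$.

Now count line by line. At the two ends of any edge, $a-b$ takes different values modulo 3. An edge of a null line is therefore counted for exactly one $r$, and a null line with $m$ edges contributes $m$ to $M$. By Lemma 1.5, any other line with $m$ edges contributes at most $3(m/3-1)=m-3$. Since $M\ge E$, every line is null. ∎

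## 3.3. The residue and the Hecke operators

For $g\in K$ with at most a simple pole along $z$, put $\mathrm{Res}\,g=(zg)|_{z=0}\in\mathbb C(x,y)$. By Proposition 3.1, this defines a map $\mathrm{Per}_3^-\to\mathrm{Per}_2^-$.

**Proposition 3.3.** *For $f\in\mathrm{Per}_3^-$, we have $\mathrm{Res}(T_pf)=(T_p+p)\,\mathrm{Res}f$.*

*Proof.* Put $P=\mathrm{Res}f$ and $\bar V=V/\mathbb Qz$. In a cycle of flags, keep only the flags whose line is $\mathbb Qz$. This defines a homomorphism $\partial:\mathrm{St}(V)\to\mathrm{St}(\bar V)$. It sends $[v_1,v_2,z]$ to $[\bar v_1,\bar v_2]$, and it kills $[v_1,v_2,v_3]$ if no $v_i$ is proportional to $z$.

Let $L\subset\Lambda$ be a sublattice of finite index, with image $\bar L$ in $\bar V$. Write $L\cap\mathbb Qz=d\,\mathbb Zz$ with $d>0$. We claim that
$$\mathrm{Res}\circ\varphi_L^f=d^{-1}\,\varphi_{\bar L}^P\circ\partial.\tag{3}$$
By Theorem 1.1 it suffices to check this on a basis $v$ of $L$. The only poles of $f(v)$ are the $v_i$. So both sides vanish if no $v_i$ is proportional to $z$. Otherwise we may assume $v_3=dz$. Then $(\bar v_1,\bar v_2)$ is a basis of $\bar L$, and both sides equal $d^{-1}\mathrm{sgn}(\det v)P(\bar v_1,\bar v_2)$.

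Apply (3) to $[x,y,z]$ and sum over the $p^2+p+1$ sublattices of index $p$. For the $p+1$ that contain $z$, we have $d=1$ and $\bar L$ runs through the sublattices of index $p$ of $\bar\Lambda$. They contribute $T_pP$. For the other $p^2$, we have $d=p$ and $\bar L=\bar\Lambda$. They contribute $pP$. ∎

## 3.4. Proof of Theorem B for $n=3$

*The sign $+$.* Surjectivity of $\delta$ follows from Propositions 3.1 and 3.2. If $\delta q=0$, then $q(x,y)=q(x,z_0)-q(y,z_0)$ for general $z_0$, and $q(x,z_0)$ is even. Conversely, for $g$ even, the function $g(x)-g(y)$ lies in $\mathrm{Per}_2^+$ and is killed by $\delta$.

*The sign $-$.* By Proposition 3.1, $\mathrm{Per}_3^-$ is the direct sum of its homogeneous parts $\mathcal P_k$ of degree $k-3$, for even $k\ge0$. We have $\mathcal P_0=\mathbb C\cdot\mathrm{Sh}_3$. Let $k\ge2$ and $U=\mathrm{Res}\,\mathcal P_k\subset\widehat W_k$. We show that $U=0$.

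For $k=2$ this is Lemma 1.3. Let $k\ge4$ and $f\in\mathcal P_k$. The coefficient of $x^{k-3}$ in $f$ is a function of $y,z$ which belongs to $\widehat W_2$, so it is zero. In particular $\mathrm{Res}f$ has no term $x^{k-3}y$. By Proposition 3.3, $U$ is stable under all $T_p$. Lemma 1.4 now gives $U=0$.

By symmetry, every $f\in\mathcal P_k$ is then a polynomial, and $f=0$ by Proposition 3.2. ∎

**Remark.** The weight 2 obstruction kills only one coefficient of the residue. The Hecke operators turn this single condition into the vanishing of the whole residue.

# Chapter 4. Higher rank and various generalisations

## 4.1. Proof of Theorem B for $n\ge4$

Write $\partial_i=\partial/\partial x_i$. Specialising $x_4,\dots,x_n$ at a general point turns $f\in\mathrm{Per}_n^\pm$ into an element of $\mathrm{Per}_3^\pm$.

For the sign $-$, Chapter 3 gives $\partial_1(x_1f)=0$. By symmetry $x_1\cdots x_nf$ is constant.

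For the sign $+$, Chapter 3 gives $\partial_1\partial_2\partial_3f=0$. Since $f$ is alternating, the same holds for any three distinct indices. So $\partial_1\partial_2f$ is independent of $x_3$ and $x_4$. It changes sign when they are exchanged, so it is zero. Then $\partial_1f$ is independent of $x_2$ and $x_3$, and it vanishes for the same reason. Hence $f$ is constant and alternating, and $f=0$. ∎

## 4.2. Meromorphic germs and valuations on cones

Let $\mathcal M_n$ be the field of germs of meromorphic functions at the origin of $\mathbb C^n$.

**Corollary 4.1.** *Theorem B remains true when rational functions are replaced by meromorphic germs in the definition of $\mathrm{Per}_n^\pm$.*

*Proof.* The expansion $f(tx)=\sum_jf_j(x)t^j$ embeds $\mathcal M_n$ in $K((t))$, compatibly with linear substitutions. So $f$ satisfies the relations if and only if every $f_j$ does. This gives parts 1 and 3.

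For part 2, each $f_j$ has the form $\delta q_j$. It therefore satisfies
$$f(x,y,z)=f(x,y,u)+f(y,z,u)+f(z,x,u),$$
and so does $f$. Let $q(x,y)\in\mathcal M_2$ be the coefficient of $u^0$ in the Laurent expansion of $f(x,y,u)$ in $u$. It satisfies the relations in rank two, and the identity above gives $f=\delta q$. The kernel is found in the same way, by taking the coefficient of $z^0$ in $\delta q=0$. ∎

**Corollary 4.2.** *Let $n\ge3$. Let $\Phi$ assign an element of $\mathcal M_n$ to each $n$-dimensional rational polyhedral cone in $V\otimes\mathbb R$. Suppose that $\Phi$ is $GL_n(\mathbb Z)$-equivariant, is additive under finite subdivisions, and vanishes on cones containing a line. Then $\Phi$ is a constant multiple of the Laplace transform, given on pointed cones by $C\mapsto\int_Ce^{-v}dv$.*

*Proof.* The value of $\Phi$ on the cone spanned by $x_1,\dots,x_n$ is symmetric, is odd in each variable, and satisfies (1). So it is a multiple of $\mathrm{Sh}_n$, the Laplace transform of that cone. Every rational cone can be subdivided into cones spanned by bases of $\Lambda$. ∎

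For $n=2$ the conclusion fails, as the polynomials $r^-(g)$ show.

## 4.3. Congruence subgroups

**Proposition 4.3.** *Let $n\ge3$, let $p$ be a prime and let $q\in\mathrm{Per}_2^+$. There is a rational period function $\varphi$ for the principal congruence subgroup $\Gamma(p)$ such that $\varphi(x_1,\dots,x_n)=q(x_1,x_2)$.*

*Proof.* For each plane $W\subset V$, Theorem 1.1 gives a homomorphism $q_W:\mathrm{St}(W)\to K$ with $q_W[u,u']=q(u,u')$ for all bases $(u,u')$ of $W\cap\Lambda$.

Let $s\in\mathrm{St}(V)$, and let $\mathcal V=(V_2\subset\dots\subset V_{n-1})$ be a partial flag with $\dim V_j=j$. Since $s$ is a cycle, the complete flags of $s$ that extend $\mathcal V$ define an element $s_{\mathcal V}$ of $\mathrm{St}(V_2)$. Put
$$\varphi(s)=\sum_{\mathcal V}q_{V_2}(s_{\mathcal V}),$$
where the sum runs over those $\mathcal V$ for which each $V_j\cap\Lambda$ reduces modulo $p$ to $\langle x_1,\dots,x_j\rangle$. Only finitely many terms are nonzero, and the condition on $\mathcal V$ is invariant under $\Gamma(p)$. So $\varphi$ is a rational period function for $\Gamma(p)$. For $s=[x_1,\dots,x_n]$ only the standard partial flag contributes, and it gives $q(x_1,x_2)$. ∎

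**Remark.** It follows that the list of poles in Theorem A cannot be shortened. For the pole $x-t$, take $q=(x^2-t^2)^{-1}-(y^2-t^2)^{-1}$. For $Q$ simple, take the usual sum over a class of forms (compare [CZ]):
$$q(x,y)=\sum_{Q'\in GL_2(\mathbb Z)\cdot Q}\frac{\mathrm{sgn}\,Q'(1,0)-\mathrm{sgn}\,Q'(0,1)}{Q'(x,y)-t}.$$
Only the finitely many simple forms of the class contribute. The differences of signs telescope to give (1), so $q\in\mathrm{Per}_2^+$. The irreducible factors of $Q-t$ are poles of $q$.
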